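\documentclass{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem-A}{Theorem A}
\newtheorem*{theorem-B}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ap}{{\langle p\rangle}}

\begin{document}

\title{Potential trace inequalities via a covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality
\[
\int_{\rn}|I_\alpha^\mu f|^p\dd\nu\le C\|f\|_{L^{p,1}(\rn,\mu)}^p,
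\]
due to Korobkov and Kristensen when $\mu$ is the Lebesgue measure and to Mihula, Pick and Spector in general. The only tools are the layer cake formula, Vitali's covering lemma and Minkowski's inequality. The constant is explicit, and the hypothesis linking the two measures is weakened to the separate bounds $\mu(B(x,r))\le ar^d$ and $\nu(B(x,r))\le br^{d-\alpha p}$. We also give a short, independent proof of the Calder\'on-type theorem from which the inequality was originally deduced.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $0<\alpha<n$ and $1<p<n/\alpha$, and let $I_\alpha$ be the Riesz potential on $\rn$. For $p<s<\infty$, a theorem of D.R.~Adams says that $I_\alpha$ maps $L^p(\rn)$ into $L^s(\rn,\nu)$ exactly when $\nu(B(x,r))\le Cr^{(n-\alpha p)s/p}$ for all balls. For $s=p$ this condition is too weak, and the work of V.~Maz'ya, Adams and B.~Dahlberg shows that one must compare $\nu$ with a capacity instead; see \cite[Chapter~7]{AH}. M.~Korobkov and J.~Kristensen \cite{KK} discovered that balls suffice again if $L^p$ is replaced by the Lorentz space $L^{p,1}$, whose norm is
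\[
\|f\|_{L^{p,1}(\rn,\mu)}=p\int_0^\infty\mu(\{|f|>\lambda\})^{1/p}\dd\lambda .
\]

\begin{theorem-A}[Korobkov--Kristensen]
If $\nu(B(x,r))\le br^{n-\alpha p}$ for all balls, then $I_\alpha$ is bounded from $L^{p,1}(\rn)$ to $L^p(\rn,\nu)$.
\end{theorem-A}

Z.~Mihula, L.~Pick and D.~Spector \cite[Theorem~1.2]{MPS} extended this to the potentials
\[
I_\alpha^\mu f(x)=\int_{\rn}\frac{f(y)}{|x-y|^{d-\alpha}}\dd\mu(y).
\]

\begin{theorem-B}[Mihula--Pick--Spector]
Let $0<\alpha<d\le n$ and $1<p<d/\alpha$. Suppose that the Radon measures $\mu,\nu$ satisfy
\begin{equation}\label{E:cubes}
\mu(Q)\le a_0\,l(Q)^d\quad\text{and}\quad\nu(Q)\le b_0\,\mu(Q)^{1-\alpha p/d}
\end{equation}
for every cube $Q$ with $\mu(Q)>0$, where $l(Q)$ is the side length. Then $I_\alpha^\mu$ is bounded from $L^{p,1}(\rn,\mu)$ to $L^p(\rn,\nu)$.
\end{theorem-B}

Both proofs reduce matters to characteristic functions, as ours will. In \cite{KK} that case is settled by a chain of seven lemmas. In \cite{MPS} the potential is dominated, through an inequality of Hedberg's type \cite{Hed}, by a power of a fractional maximal function of higher order, built on $3^n$ dyadic lattices. This maximal function is controlled by E.~Sawyer's two-weight theorem \cite{Saw}, and a Calder\'on-type theorem transfers the bound to the potential. The shorter derivation of Theorem~A in the introduction of \cite{MPS} also rests on Hedberg's inequality and Sawyer's theorem.

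Our main purpose is to prove the following stronger form of Theorem~B without maximal operators, dyadic lattices or interpolation.

\begin{theorem}\label{T:main}
Let $0<\alpha<d$ and $1<p<d/\alpha$. Suppose that the Radon measures $\mu,\nu$ on $\rn$ satisfy
\begin{equation}\label{E:balls}
\mu(B(x,r))\le ar^d\quad\text{and}\quad\nu(B(x,r))\le br^{d-\alpha p}
\end{equation}
for every open ball with $\mu(B(x,r))>0$. Then, for each $f\in L^{p,1}(\rn,\mu)$, the integral defining $I_\alpha^\mu f$ converges absolutely $\nu$-a.e., and
\begin{equation}\label{E:main}
\|I_\alpha^\mu f\|_{L^p(\rn,\nu)}\le\frac{d-\alpha}{\alpha(p-1)}\,\big(3^da^{p-1}b\big)^{1/p}\,\|f\|_{L^{p,1}(\rn,\mu)}.
\end{equation}
\end{theorem}

Since $B(x,r)$ lies in a cube of side $2r$, condition \eqref{E:cubes} gives \eqref{E:balls} with $a=2^da_0$ and $b=b_0a^{1-\alpha p/d}$. Thus Theorem~\ref{T:main} contains Theorems~A and~B. (By homogeneity, the constant in Theorem~B has to depend on $a_0$ and $b_0$.) Condition \eqref{E:balls} is strictly weaker than \eqref{E:cubes}: take $d=n$, $\mu$ the Lebesgue measure on the unit cube, and $\dd\nu=|x|^{-\alpha p}\dd x$. For two measures with separate growth bounds, N.~Bez, K.M.~Rogers and S.~Toyoshima \cite[Section~4]{BRT} recently obtained the restricted weak-type estimate by Fourier analysis. Theorem~\ref{T:main} improves their target space from $L^{p,\infty}$ to $L^p$.

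The idea is to estimate a radius. Given a set $E$, let $\rho_t(x)$ be the supremum of those $r$ for which $\mu(E\cap B(x,r))>tr^d$. We show that
\[
I_\alpha^\mu\chi_E\le\frac{d-\alpha}{\alpha}\int_0^a\rho_t^\alpha\dd t
\qquad\text{and}\qquad
\int_{\rn}\rho_t^{\alpha p}\dd\nu\le\frac{3^db\,\mu(E)}{t}.
\]
The theorem follows because $t^{-1/p}$ is integrable near zero. The covering step is modelled on the usual proof of the weak-type maximal inequality \cite[Chapter~I]{Stein}, and $\rho_t$ resembles the critical radius of Z.~Shen \cite{Shen}. Sorting dyadic cubes by the density of a set, and keeping one extreme scale from each class, is a device used by P.~Hu, D.~Yang and W.~Yuan \cite{HYY} for a different inequality involving perimeters.

The Calder\'on-type theorem of \cite{MPS} is not needed for Theorem~\ref{T:main}, but it too has a short proof. To state it, let $(\RR,\mu)$ and $(\cS,\nu)$ be nonatomic $\sigma$-finite measure spaces, let $1<p<q<\infty$, and put $\kappa=q/(q-p)$. The remaining notation is recalled in Section~\ref{S:prel}.

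\begin{definition}[\cite{MPS}]
A quasi-linear operator on $(L^p+L^{q,\infty})(\RR,\mu)$ is called \emph{$(p,q)$-sawyerable} if it is bounded from $L^p(\RR,\mu)$ to $L^p(\cS,\nu)$ and from $L^{q,\infty}(\RR,\mu)$ to $L^\infty(\cS,\nu)$. The associated \emph{governing operator} is
\[
Rf(t)=\Big(\frac1t\int_0^{t^\kappa}f^*(s)^p\dd s\Big)^{1/p},\qquad t>0.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem~1.4]{MPS}}]\label{T:calderon}
Let $X$ and $Y$ be rearrangement-invariant spaces over $(\RR,\mu)$ and $(\cS,\nu)$, with $X$ continuously embedded in $L^p+L^{q,\infty}$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item all linear $(p,q)$-sawyerable operators map $X$ boundedly into $Y^\ap$;
\item all $(p,q)$-sawyerable operators map $X$ boundedly into $Y^\ap$;
\item $R$ maps $\bar X$ boundedly into $\bar Y$.
\end{enumerate}
\end{theorem}

Our proof keeps the outline of \cite{MPS} and shortens both nontrivial implications. For (iii)$\Rightarrow$(ii), one truncation and one pointwise bound replace the $K$-functional formulas and the supremum lemma of A.~Gogatishvili and Pick \cite{GP}. For (i)$\Rightarrow$(iii), we use a Hardy-type operator as in \cite{MPS}, but a single one serves for all test functions. For other theorems of this kind, see \cite{Kub}.

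Combining the two arguments gives the counterpart of \cite[Theorem~3.7]{MPS} under hypothesis \eqref{E:balls}.

\begin{corollary}\label{C:ri}
In the setting of Theorem~\ref{T:main}, let $\nu$ be nonatomic and $q=d/\alpha$. If $X$ and $Y$ are spaces over $(\rn,\mu)$ and $(\rn,\nu)$ as in Theorem~\ref{T:calderon}, and {\rm(iii)} holds, then $I_\alpha^\mu$ is bounded from $\Lambda_X$ to $Y^\ap$.
\end{corollary}

The proof of Theorem~\ref{T:main} opens Section~\ref{S:proofs}. From the intervening sections it needs only Vitali's lemma.

\section{Preliminaries}\label{S:prel}

Balls are open, $p'=p/(p-1)$, and $C$ denotes a constant independent of the functions and sets being estimated. We use Vitali's lemma in the following form.

\begin{lemma}\label{L:vitali}
Every family of balls in $\rn$ with bounded radii has a countable disjoint subfamily $\{B(x_i,r_i)\}$ such that each ball $B(x,r)$ of the family satisfies $r\le2r_i$ and $x\in B(x_i,3r_i)$ for some $i$.
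\end{lemma}

\begin{proof}
Let $L$ bound the radii. For $k=0,1,\dots$, choose a maximal disjoint collection among the balls that have radius in $(2^{-k-1}L,2^{-k}L]$ and miss all balls chosen earlier. By maximality, each $B(x,r)$ meets a chosen ball $B(x_i,r_i)$ with $r\le2r_i$, and then $|x-x_i|<3r_i$.
\end{proof}

The rest of this section concerns only Theorem~\ref{T:calderon} and Corollary~\ref{C:ri}. We follow the conventions of \cite{BS}. Put $M=\mu(\RR)$ and $N=\nu(\cS)$. We write $f^*$ for the nonincreasing rearrangement, $f^{**}(t)=\frac1t\int_0^tf^*$, and $\|f\|_{q,\infty}=\sup_{t>0}t^{1/q}f^*(t)$. Rearrangement-invariant spaces are Banach function spaces with the Fatou property. The representation spaces $\bar X$ on $(0,M)$ and $\bar Y$ on $(0,N)$ satisfy $\|f\|_X=\|f^*\|_{\bar X}$ and $\|g\|_Y=\|g^*\|_{\bar Y}$. The Lorentz endpoint space $\Lambda_X$ is given by
\[
\|f\|_{\Lambda_X}=\int_0^\infty\|\chi_{\{|f|>\lambda\}}\|_X\dd\lambda .
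\]
A quasi-linear operator $T$ satisfies $|T(f+g)|\le K(|Tf|+|Tg|)$ with a fixed $K$, and $|T(cf)|=|c|\,|Tf|$ for scalars $c$.

For a function $g$ on $\cS$ (and likewise on $\RR$) we set
\begin{equation}\label{E:gp}
g^\ap(t)=\Big(\frac1t\int_0^tg^*(s)^p\dd s\Big)^{1/p}=t^{-1/p}\sup_{\nu(F)\le t}\|g\chi_F\|_p;
\end{equation}
the second equality is \cite[Chapter~2, Proposition~3.3]{BS}. Hence $g^\ap(t)$ is monotone in $|g|$, subadditive in $g$, and satisfies
\begin{equation}\label{E:gpbound}
g^\ap(t)\le\min\{t^{-1/p}\|g\|_p,\ \|g\|_\infty\}.
\end{equation}
The space $Y^\ap$ is defined by $\|g\|_{Y^\ap}=\|g^\ap\|_{\bar Y}$.

Finally, there are measure-preserving maps $\pi\colon\RR\to(0,M)$ and $\sigma\colon\cS\to(0,N)$, where the intervals carry the Lebesgue measure. For finite nonatomic spaces see \cite[Chapter~2, Section~7]{BS}. In general, split the space into pieces of finite measure and send them to consecutive intervals.

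\section{Properties of the governing operator}\label{S:governing}

Since $(\kappa-1)/p=\kappa/q$, we have $Rf(u)=u^{\kappa/q}f^\ap(u^\kappa)$. Therefore $R$ is subadditive. Directly from the definition of $R$,
\begin{equation}\label{E:R}
u^{\kappa/q}f^*(u^\kappa)\le Rf(u)\le\min\{u^{-1/p}\|f\|_p,\ \kappa^{1/p}\|f\|_{q,\infty}\}.
\end{equation}
The next proposition allows us to replace $Rf$ by its nonincreasing majorant
\[
\widetilde Rf(t)=\sup_{u\ge t}Rf(u).
\]

\begin{proposition}\label{P:sup}
Let $X$ and $Y$ be as in Theorem~\ref{T:calderon}, and assume {\rm(iii)}. Then $\|\widetilde Rf\|_{\bar Y}\le C\|f\|_X$ for all $f\in X$.
\end{proposition}

\begin{proof}
Let $h=(\chi_{(0,N)}Rf)^*$, so that $\|h\|_{\bar Y}\le C\|f\|_X$ by (iii). Suppose that $t\le u<N/3$. As $v^{1/p}Rf(v)$ is nondecreasing in $v$, we have $Rf\ge3^{-1/p}Rf(u)$ on $(u,3u)$. This is a subinterval of $(0,N)$ of length greater than $t$, so $h(t)\ge3^{-1/p}Rf(u)$. Consequently
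\[
\widetilde Rf(t)\le3^{1/p}h(t)+\sup_{u\ge N/3}Rf(u),\qquad0<t<N,
\]
where the last term is absent if $N=\infty$. If $N<\infty$, subadditivity and \eqref{E:R} bound that term by $C\|f\|_{L^p+L^{q,\infty}}\le C\|f\|_X$, and constant functions belong to $\bar Y$.
\end{proof}

\section{Proofs of Main Results}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix a Borel set $E$ with $\mu(E)<\infty$. For $t>0$, call $B(x,r)$ \emph{$t$-dense} if $\mu(E\cap B(x,r))>tr^d$, and let
\[
\rho_t(x)=\sup\{r>0:B(x,r)\text{ is $t$-dense}\},\qquad\sup\emptyset=0.
\]
By Fatou's lemma, $x\mapsto\mu(E\cap B(x,r))$ is lower semicontinuous. Hence so is $(x,t)\mapsto\rho_t(x)$, and in particular it is Borel measurable.

\emph{Step 1: the potential.} The ratio $\mu(E\cap B(x,r))/r^d$ is at most $a$, and it can exceed $t$ only if $r\le\rho_t(x)$. It is therefore at most $\int_0^a\chi_{\{r\le\rho_t(x)\}}\dd t$. Using $|x-y|^{\alpha-d}=(d-\alpha)\int_{|x-y|}^\infty r^{\alpha-d-1}\dd r$ and Tonelli's theorem, we get
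\begin{equation}\label{E:step1}
I_\alpha^\mu\chi_E(x)=(d-\alpha)\int_0^\infty\frac{\mu(E\cap B(x,r))}{r^d}\,r^{\alpha-1}\dd r
\le\frac{d-\alpha}{\alpha}\int_0^a\rho_t(x)^\alpha\dd t.
\end{equation}

\emph{Step 2: the radius.} The $t$-dense balls have radii at most $(\mu(E)/t)^{1/d}$, so Lemma~\ref{L:vitali} applies to them. It gives disjoint $t$-dense balls $B(x_i,r_i)$ such that
\[
\rho_t^{\alpha p}\le\sum_i(2r_i)^{\alpha p}\chi_{B(x_i,3r_i)}.
\]
Each $B(x_i,3r_i)$ has positive $\mu$-measure. By \eqref{E:balls}, density and disjointness,
\begin{equation}\label{E:step2}
\int_{\rn}\rho_t^{\alpha p}\dd\nu\le3^db\sum_ir_i^d\le\frac{3^db}{t}\sum_i\mu(E\cap B(x_i,r_i))\le\frac{3^db\,\mu(E)}{t}.
\end{equation}

\emph{Step 3: integration.} By \eqref{E:step1}, Minkowski's integral inequality and \eqref{E:step2},
\begin{equation}\label{E:step3}
\begin{aligned}
\|I_\alpha^\mu\chi_E\|_{L^p(\nu)}
&\le\frac{d-\alpha}{\alpha}\int_0^a\Big(\frac{3^db\,\mu(E)}{t}\Big)^{1/p}\dd t\\
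&=\frac{(d-\alpha)p'}{\alpha}\big(3^da^{p-1}b\big)^{1/p}\mu(E)^{1/p}.
\end{aligned}
\end{equation}
Now let $f\in L^{p,1}(\rn,\mu)$, which we may take to be Borel. The sets $\{|f|>\lambda\}$ have finite $\mu$-measure, and $I_\alpha^\mu|f|=\int_0^\infty I_\alpha^\mu\chi_{\{|f|>\lambda\}}\dd\lambda$. Minkowski's inequality and \eqref{E:step3} give \eqref{E:main} for $|f|$. In particular $I_\alpha^\mu|f|<\infty$ $\nu$-a.e., and \eqref{E:main} follows for $f$.
\end{proof}

\begin{remark}
The proof applies word for word to $\sigma$-finite Borel measures on a separable metric space. No doubling property is involved.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T:calderon}]
The implication (ii)$\Rightarrow$(i) is trivial.

(iii)$\Rightarrow$(ii). Let $T$ be $(p,q)$-sawyerable, $f\in X$ and $t>0$. Write $f=f_1+f_2$ with $f_1=f\chi_{\{|f|>f^*(t^\kappa)\}}$. Then $f_1$ vanishes outside a set of measure at most $t^\kappa$, and $f_2^*\le\min\{f^*,f^*(t^\kappa)\}$. Hence, using the first inequality in \eqref{E:R},
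\[
t^{-1/p}\|f_1\|_p\le Rf(t),\qquad
\|f_2\|_{q,\infty}\le\sup_{s\ge t^\kappa}s^{1/q}f^*(s)\le\widetilde Rf(t).
\]
Quasi-linearity and \eqref{E:gpbound} yield
\[
(Tf)^\ap(t)\le K\big(t^{-1/p}\|Tf_1\|_p+\|Tf_2\|_\infty\big)\le C\widetilde Rf(t),
\]
and Proposition~\ref{P:sup} gives (ii).

(i)$\Rightarrow$(iii). With $\pi$ and $\sigma$ as in Section~\ref{S:prel}, define the linear operator
\[
Tf(y)=\sigma(y)^{\kappa/q-\kappa}\int_{\{\pi<\sigma(y)^\kappa\}}f\dd\mu,\qquad y\in\cS.
\]
Since $\mu(\{\pi<s\})\le s$, we have $|Tf|\le\sigma^{\kappa/q}f^{**}(\sigma^\kappa)$. Therefore $\|Tf\|_\infty\le q'\|f\|_{q,\infty}$. Also, by Hardy's inequality $\|f^{**}\|_p\le p'\|f\|_p$,
\[
\|Tf\|_p^p\le\int_0^\infty s^{\kappa-1}f^{**}(s^\kappa)^p\dd s=\frac1\kappa\|f^{**}\|_p^p\le\frac{(p')^p}{\kappa}\|f\|_p^p.
\]
So $T$ is $(p,q)$-sawyerable.

Given $g\in\bar X$, let $f=g^*\circ\pi$. Then $\|f\|_X=\|g\|_{\bar X}$. Because $g^*$ vanishes on $[M,\infty)$, we have $\int_{\{\pi<s\}}f\dd\mu=\int_0^sg^*\ge sg^*(s)$ for all $s>0$, whence $Tf\ge\sigma^{\kappa/q}g^*(\sigma^\kappa)$. For $0<t<N$, the choice $F=\{\sigma<t\}$ in \eqref{E:gp} gives
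\[
(Tf)^\ap(t)^p\ge\frac1t\int_0^ts^{\kappa-1}g^*(s^\kappa)^p\dd s=\frac1\kappa Rg(t)^p.
\]
By (i), $\|Rg\|_{\bar Y}\le\kappa^{1/p}\|Tf\|_{Y^\ap}\le C\|g\|_{\bar X}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:ri}]
Note that $\mu$ is nonatomic by \eqref{E:balls}. Let $\chi_E\in X$. Then $m=\mu(E)$ is finite, since $X\subseteq L^p+L^{q,\infty}$. Inserting $\rho_t\le(m/t)^{1/d}$ into \eqref{E:step1}, we find that $I_\alpha^\mu\chi_E\le Cm^{1/q}$. Together with \eqref{E:step3} and \eqref{E:gpbound}, this gives
\[
(I_\alpha^\mu\chi_E)^\ap(t)\le C\min\{m^{1/q},(m/t)^{1/p}\}=C\widetilde R\chi_E(t).
\]
The equality holds because $R\chi_E(u)=\min\{u^{\kappa/q},(m/u)^{1/p}\}$ attains its maximum $m^{1/q}$ at $u=m^{1/\kappa}$. By Proposition~\ref{P:sup}, $\|I_\alpha^\mu\chi_E\|_{Y^\ap}\le C\|\chi_E\|_X$.

For $f\in\Lambda_X$ we have $|f|\le\sum_{k\in\mathbb Z}2^k\chi_{\{|f|>2^k\}}$. The triangle inequality and the Fatou property now give
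\[
\|I_\alpha^\mu f\|_{Y^\ap}\le C\sum_{k\in\mathbb Z}2^k\|\chi_{\{|f|>2^k\}}\|_X\le2C\|f\|_{\Lambda_X}.\qedhere
\]
\end{proof}

\end{document}
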